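\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{nosep,leftmargin=2.8em}
\setlist[enumerate]{label=\textup{(\arabic*)},ref=\arabic*}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}

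\title{Gorenstein injective covers via the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Hua, Li and Zhang characterised, by eight equivalent conditions, the locally finitely generated Grothendieck categories in which the Gorenstein injective objects form a covering class. We give a short and elementary proof of their theorem. Its two main steps, from coproducts to filtered colimits and from filtered colimits to precovers, both follow from one observation: a directed colimit of complexes of injectives over a locally Noetherian category is a direct summand of its bar complex. This yields an explicit formula for precovers. No model structures, dg categories, Kaplansky classes or general existence theorems for precovers or adjoints are needed.
\end{abstract}
\maketitle

\section{Introduction}

Covers, in the sense of Enochs \cite{Enochs}, provide the minimal resolutions of relative homological algebra. For the Gorenstein injective modules of Enochs--Jenda \cite{EJ}, covers and envelopes behave quite differently. \v Saroch--\v S\v tov\'\i\v cek \cite{SS} obtained envelopes over every ring, and Estrada--Gillespie \cite{EG} extended this to a large class of Grothendieck categories. Covers, on the other hand, exist exactly over those rings for which the class is closed under direct limits, by a theorem of Iacob \cite{Iacob}.

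Write $\GI(\cA)$ for the class of Gorenstein injective objects of a Grothendieck category $\cA$. In this paper, we give a simpler proof of the main theorem of Hua--Li--Zhang.

\begin{maintheorem}[{\cite[Theorem~A]{HLZ}}]\label{thm:A}
For a locally finitely generated Grothendieck category $\cA$ and a generator $U$ of $\cA$, the following are equivalent.
\begin{enumerate}
\item $\GI(\cA)$ is covering.
\item $\GI(\cA)$ is precovering.
\item $\GI(\cA)$ is special covering.
\item $\GI(\cA)$ is special precovering.
\item Small filtered colimits of objects of $\GI(\cA)$ lie in $\GI(\cA)$.
\item All coproducts of objects of $\GI(\cA)$ lie in $\GI(\cA)$.
\item Coproducts of $|\End_\cA(U)|$ objects of $\GI(\cA)$ lie in $\GI(\cA)$.
\item $\cA$ is locally Noetherian, and the inclusion $K_{\mathrm{tac}}(\Inj\cA)\to K(\Inj\cA)$ admits a right adjoint.
\end{enumerate}
\end{maintheorem}

The proof in \cite{HLZ}, which is the only one we know of, treats the main implications by separate methods. For $(6)\Rightarrow(5)$, it constructs functorial complete resolutions, identifies $K(\Inj\cA)$ with the derived category of a dg category, and applies results of \cite{CGR} on combinatorial model categories. For $(5)\Rightarrow(1)$, it shows that the totally acyclic complexes form a Kaplansky class and invokes a covering theorem for such classes. Condition (8) comes from Neeman's criterion \cite[Proposition~1.4]{Neeman}. When $\End_\cA(U)$ is finite, it uses the Gabriel--Popescu theorem and the existence of Gorenstein injective covers over Artin algebras.

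We use none of these tools. Every small diagram $T$ of complexes has a \emph{bar complex} $\bB(T)$, the total complex of
\[
\cdots\longrightarrow\coprod_{x_0\to x_1\to x_2}T_{x_0}\longrightarrow\coprod_{x_0\to x_1}T_{x_0}\longrightarrow\coprod_{x_0}T_{x_0}.
\]
For a directed system of complexes of injectives over a locally Noetherian category, the augmentation $\bB(T)\to\varinjlim T$ has a section which is a chain map. The section exhibits $\varinjlim T$ as a summand of a complex built from coproducts. It also lets us map $\varinjlim T$ into the bar complex of any diagram that contains $T$. These two remarks give the two parts of the next theorem, from which Theorem~\ref{thm:A} follows quickly.

\begin{maintheorem}\label{thm:B}
Let $\cA$ be a locally Noetherian Grothendieck category, and suppose that the class $\cC$ of totally acyclic complexes of injectives is closed under coproducts.
\begin{enumerate}
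\item $\cC$ is closed under directed colimits.
\item There is a small full subcategory $\cC_0\subseteq\cC$ such that, for every complex $M$, the augmentation $\bB(P_M)\to M$ is a $\cC$-precover. Here $P_M:\cC_0/M\to\cC$ is the forgetful functor on the comma category.
\end{enumerate}
\end{maintheorem}

The subcategory $\cC_0$ and the bound in condition (7) come from a single counting lemma. Apart from the basic facts recalled in Section~\ref{sec:prelim}, everything is proved here, including the classical lemmas of Enochs and Wakamatsu.

The ingredients have the following origins. The bar complex is the homotopy colimit of Bousfield--Kan \cite[Chapter~XII]{BKan}. Bar resolutions were used to show that localising subcategories are closed under filtered colimits in \cite[Theorem~3.1]{AJS} for derived categories and, closest to our setting, by Benson--Krause \cite[\S13]{BK} for $K(\Inj kG)$. Homotopy colimits over comma categories are familiar in homotopy theory; compare \cite{Dugger,CGR}. The counting lemma is a form of Bousfield's cardinality argument \cite[\S11]{Bousfield}. From \cite{HLZ} we keep the Noetherian reduction, the count of morphisms by graphs, the deduction of coproduct closure from the size of injectives, the transfer of covers from complexes to objects, and the formal implications. Our contribution is to use one chain-level splitting for both colimits and precovers. This also avoids El Bashir's existence theorem for precovers \cite[Theorem~3.2]{ElBashir}.

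Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:proof} proves Theorems~\ref{thm:B} and~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\cA$ is a Grothendieck category with a generator $U$, and $\Hom$ means $\Hom_\cA$.

\subsection{Grothendieck categories}
The category $\cA$ is \emph{locally finitely generated}, respectively \emph{locally Noetherian}, if it is generated by a set of finitely generated, respectively Noetherian, objects. Injective envelopes always exist. By \emph{Baer's criterion} \cite[Proposition~V.2.9]{Stenstrom}, an object $X$ is injective if $\Hom(N,X)\to\Hom(N',X)$ is surjective for all $N$ in a generating set and all $N'\subseteq N$. If $\cA$ is locally Noetherian, the following hold; see \cite[Chapters~II and~IV]{Gabriel} and \cite[Chapter~V]{Stenstrom}.
\begin{itemize}
\item Every object is the directed union of its Noetherian subobjects, and $\Hom(N,-)$ preserves filtered colimits when $N$ is Noetherian.
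\item Coproducts and filtered colimits of injectives are injective.
\item Every injective is a coproduct of indecomposable injectives.
\end{itemize}
We also use that an isomorphism-closed class in $\cA$ is closed under small filtered colimits once it is closed under colimits of well-ordered chains \cite[1.5--1.7]{AR}.

\subsection{Gorenstein injective objects}
We write $\Ch(\cA)$ for the category of cochain complexes and $K(\cA)$ for its homotopy category. Objects are regarded as complexes in degree $0$. A complex $T$ of injectives is \emph{totally acyclic} if $T$ and all $\Hom(I,T)$, with $I$ injective, are acyclic. Such complexes form full subcategories $\cC\subseteq\Ch(\cA)$ and $K_{\mathrm{tac}}(\Inj\cA)\subseteq K(\Inj\cA)$.

The class $\cC$ is closed under shifts and direct summands. A short exact sequence of complexes of injectives splits in each degree, so if two of its terms lie in $\cC$, then so does the third. We call this the \emph{two-out-of-three property}. In particular, $\cC$ is closed under mapping cones.

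The class $\GI(\cA)$ consists of the objects isomorphic to $Z^0T$ for some $T\in\cC$. It contains the injectives and is closed under extensions and direct summands \cite[Corollary~4.5 and Proposition~4.11]{SSW}. By definition, $\Ext^1(I,G)=0$ for $I$ injective and $G\in\GI(\cA)$.

\begin{lemma}\label{lem:lift}
For $S,T\in\cC$, every morphism $f:Z^0S\to Z^0T$ is induced by a chain map $S\to T$.
\end{lemma}

\begin{proof}
As $T^0$ is injective, $f$ extends to $S^0\to T^0$, which induces $Z^1S\to Z^1T$. As $\Hom(S^{-1},T)$ is acyclic, the composite $S^{-1}\to Z^0S\to Z^0T$ lifts to $S^{-1}\to T^{-1}$, which induces $Z^{-1}S\to Z^{-1}T$. Continue in both directions.
\end{proof}

\subsection{Covers}
Let $\cF$ be a class of objects. A morphism $p:F\to M$ with $F\in\cF$ is an \emph{$\cF$-precover} if all morphisms from objects of $\cF$ to $M$ factor through it. A precover is a \emph{cover} if $pa=p$ forces $a\in\End(F)$ to be invertible, and it is \emph{special} if $\Ext^1(\cF,\ker p)=0$. As in \cite{HLZ}, precovers need not be epic. The class is (special) (pre)covering if every object has a (special) (pre)cover.

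The next lemma is due to Enochs \cite{Enochs} and Wakamatsu; see \cite[\S\S2.1--2.2]{Xu}. We recall the standard arguments.

\begin{lemma}\label{lem:covers}
Let $\cF$ be a class of objects in a Grothendieck category.
\begin{enumerate}
\item If $\cF$ is closed under directed colimits, then every object $M$ with an $\cF$-precover has an $\cF$-cover.
\item If $\cF$ is closed under extensions, then every $\cF$-cover is special.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We work in the comma category $\cF/M$. Call $u:X\to X'$ \emph{saturated} if $\ker(vu)=\ker u$ for every morphism $v$ out of $X'$. Every $X$ is the source of a saturated morphism. Otherwise we could enlarge the kernel at each successor ordinal and take colimits at limit ordinals, whereas the subobjects of $X$ form a set.

Starting from a precover $X_0$, choose saturated morphisms $X_0\to X_1\to\cdots$, and let $F$ be the colimit. It is again a precover. Any morphism out of $F$ is monic on the image of each $X_n$, by saturation, and is therefore monic.

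Suppose that an endomorphism $a$ of $F$ is not epic. Given an ordinal $\gamma$, form a chain $(F_\alpha)_{\alpha\le\gamma}$ with all $F_\alpha=F$. Use $a$ as the map $F_\alpha\to F_{\alpha+1}$, and at a limit ordinal $\beta$ use a morphism $\varinjlim_{\alpha<\beta}F_\alpha\to F$ supplied by the precover property. All transition maps are monic, so the images of the $F_\alpha$ in $F_\gamma=F$ increase strictly. This is impossible for large $\gamma$. Hence $F$ is a cover.

(2) Let $p:F\to M$ be a cover with kernel $K$, and let $0\to K\to X\to F'\to0$ be exact with $F'\in\cF$. The pushout $Q$ of $F\leftarrow K\to X$ is an extension of $F'$ by $F$, so it lies in $\cF$. Thus the morphism $Q\to M$ which is $p$ on $F$ and zero on $X$ has the form $pr$. The restriction $a$ of $r$ to $F$ satisfies $pa=p$, so it is invertible, and $a^{-1}r$ restricts to a retraction $X\to K$.
\end{proof}

\section{The covering property of \texorpdfstring{$\GI$}{GI}}\label{sec:proof}

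All the substantial implications of Theorem~\ref{thm:A} will pass through the condition
\begin{itemize}
\item[$(*)$] $\cA$ is locally Noetherian and $\cC$ is closed under coproducts.
\end{itemize}
The plan is as follows.
\[
\xymatrix@C=2cm@R=.6cm{
(3)\ar[r] & (4)\ar[r] & (2)\ar[d]\\
(1)\ar[u] & (5)\ar[r] & (6)\ar[d]\\
(\ast)\ar[u]\ar[ur]\ar[r] & (8)\ar[ur] & (7)\ar@/^1.3pc/[ll]
}
\]
\smallskip

\noindent Subsections~\ref{sub:noeth}--\ref{sub:cardinal} prove $(7)\Rightarrow(*)$ and construct $\cC_0$. Subsections~\ref{sub:bar} and~\ref{sub:B} prove Theorem~\ref{thm:B}, which gives the three arrows leaving $(*)$ in Subsection~\ref{sub:A}.

\subsection{The Noetherian reduction}\label{sub:noeth}
A subobject of $X$ is determined by the set of morphisms $U\to X$ that factor through it. Hence
\begin{equation}\label{eq:finite}
\Hom(U,X)\text{ is finite}\quad\Longrightarrow\quad X\text{ has finitely many subobjects}.
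\end{equation}

\begin{lemma}[{cf.\ \cite[\S3.2]{HLZ}}]\label{lem:noeth}
If $\cA$ is locally finitely generated and satisfies condition \textup{(7)}, then it is locally Noetherian.
\end{lemma}

\begin{proof}
If $\End(U)$ is finite, then $U$ is Noetherian by \eqref{eq:finite}. Otherwise, adding zero summands shows that $\GI(\cA)$ is closed under countable coproducts. A countable coproduct $\coprod_nI_n$ of injectives is then of the form $Z^0T$ with $T\in\cC$. Each inclusion $I_n\to Z^0T$ lifts to $T^{-1}$. So $\coprod_nI_n$ is a summand of $T^{-1}$ and is injective.

We finish with Bass's argument. Let $X_0\subseteq X_1\subseteq\cdots$ be subobjects of a finitely generated object $X$, with union $Y$, and embed $Y/X_n$ in an injective $I_n$. The morphism $Y\to I_n$ vanishes on $X_m$ for $n\ge m$, so these morphisms define $Y\to\coprod_nI_n$. This extends to $X$ and hence factors through a finite subcoproduct. Thus $Y=X_n$ for some $n$, and $X$ is Noetherian.
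\end{proof}

\subsection{A counting lemma}\label{sub:count}
From here to the end of Subsection~\ref{sub:B}, $\cA$ is locally Noetherian. Put $\kappa=\max\{|\End(U)|,\aleph_0\}$. Let $\cN$ be the set of Noetherian subobjects of $U$, which generates $\cA$.

Let $\lambda$ be an infinite cardinal. Call an object \emph{$\lambda$-small} if it is a sum, or equivalently a directed union, of at most $\lambda$ Noetherian subobjects. This property passes to subobjects, quotients and sums of at most $\lambda$ terms. A complex is \emph{$\lambda$-small} if all its terms are. Since $\lambda$-small objects are quotients of $U^{(\lambda)}$, the $\lambda$-small complexes form a set up to isomorphism.

\begin{lemma}[{cf.\ \cite[\S\S3.5--3.6]{HLZ}}]\label{lem:hom}
One has $|\cN|\le\kappa$. If $\lambda\ge\kappa$, $N$ is Noetherian and $X$ is $\lambda$-small, then $|\Hom(N,X)|\le\lambda$.
\end{lemma}

\begin{proof}
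For finite $r$, a Noetherian subobject of $U^r$ is the image of a finite matrix $U^s\to U^r$, so there are at most $\kappa$ of them. Every Noetherian object is a quotient of one of these, for some $r$, and thus has at most $\kappa$ subobjects. A morphism $N\to X$ is determined by its graph in $N\oplus X$, so $|\Hom(N,X)|\le\kappa$ when $X$ is Noetherian. The general case follows by taking a directed union.
\end{proof}

A family of subcomplexes is \emph{$\theta$-directed} if any fewer than $\theta$ of its members are contained in a single member. A functor $\Phi:\Ch(\cA)\to\mathrm{Ab}$ \emph{preserves $\theta$-directed unions} if $\varinjlim\Phi(X_i)\to\Phi(\bigcup X_i)$ is bijective for every such family.

\begin{lemma}\label{lem:count}
Let $\theta\le\lambda$ be infinite cardinals with $\theta$ regular. Suppose that $\Phi:\Ch(\cA)\to\mathrm{Ab}$ preserves $\theta$-directed unions, and that $|\Phi(V)|\le\lambda$ for all $\lambda$-small $V$. If $\Phi(X)=0$, then every $\lambda$-small subcomplex $V_0\subseteq X$ lies in a $\lambda$-small subcomplex $V\subseteq X$ with $\Phi(V)=0$.
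\end{lemma}

\begin{proof}
The $\lambda$-small subcomplexes of $X$ form a $\lambda^+$-directed family with union $X$. If $Y$ is one of them, each element of $\Phi(Y)$ therefore vanishes in $\Phi(Y')$ for some larger member $Y'$. As $|\Phi(Y)|\le\lambda$, one $Y'$ serves for all elements. Define $V_\alpha$ for $\alpha\le\theta$ by $V_{\alpha+1}=V_\alpha'$, taking unions at limit ordinals. Then $V=V_\theta$ is $\lambda$-small, and $\Phi(V)=\varinjlim_{\alpha<\theta}\Phi(V_\alpha)=0$.
\end{proof}

\subsection{The cardinal criterion and the subcategory \texorpdfstring{$\cC_0$}{C0}}\label{sub:cardinal}
With coproducts taken over all pairs $N'\subseteq N$ in $\cN$, put
\[
W=\coprod_{N'\subseteq N}N/N',\qquad
\Psi(X)=\coprod_{N'\subseteq N}\coker\bigl(\Hom(N,X)\to\Hom(N',X)\bigr).
\]
The functor $\Psi:\cA\to\mathrm{Ab}$ preserves filtered colimits and, by Baer's criterion, vanishes exactly on the injectives. By Lemma~\ref{lem:hom}, $W$ is $\kappa$-small, and $|\Psi(X)|\le\lambda$ when $X$ is $\lambda$-small and $\lambda\ge\kappa$.

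Let $E$ be the injective envelope of $W$. Each indecomposable injective is the envelope of some $N/N'$, so it is a summand of $E$. Hence an acyclic complex $T$ of injectives lies in $\cC$ if and only if $\Hom(E,T)$ is acyclic.

\begin{lemma}\label{lem:E}
The object $E$ is $\kappa$-small. It is Noetherian if $R=\End(U)$ is finite.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:count} to $W\subseteq E$, with $\Phi(X)=\Psi(X^0)$ and $(\theta,\lambda)=(\aleph_0,\kappa)$. We obtain a $\kappa$-small injective $V$ with $W\subseteq V\subseteq E$, and necessarily $V=E$.

Let $R$ be finite. By \eqref{eq:finite}, each $U^r$ has finitely many subobjects. So $\cN$ is finite, and $U\oplus W$, being a subquotient of some $U^r$, has finitely many subobjects. Taking graphs shows that $\Hom(U,W)$ is finite. If $0\ne f:U\to E$, then $f(U)\cap W\neq0$, so there is $b:U\to f^{-1}(W)\subseteq U$ with $fb\ne0$. Thus $\Hom(U,W)$ is an essential $R$-submodule of $\Hom(U,E)$. The former embeds in a finite power of the finite injective cogenerator $\Hom_{\mathbb Z}(R,\mathbb Q/\mathbb Z)$, and hence so does the latter. Now \eqref{eq:finite} shows that $E$ is Noetherian.
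\end{proof}

\begin{proposition}[{cf.\ \cite[\S3.5]{HLZ}}]\label{prop:coproducts}
Condition \textup{(7)} implies that $\cC$ is closed under coproducts.
\end{proposition}

\begin{proof}
Let $T=\coprod_{i\in I}T_i$ with $T_i\in\cC$. This is an acyclic complex of injectives, and we must lift each $f:E\to Z^nT$ to $T^{n-1}$. Every Noetherian subobject of $E$ is mapped into a finite subcoproduct. By Lemma~\ref{lem:E}, $f$ therefore factors through $Z^nT'$, where $T'=\coprod_{j\in J}T_j$ and $J\subseteq I$ is finite or has cardinality at most $|\End(U)|$. In both cases $Z^{n-1}T'\in\GI(\cA)$. Hence $\Ext^1(E,Z^{n-1}T')=0$, and $f$ lifts to $(T')^{n-1}$.
\end{proof}

Let $\cC_0\subseteq\cC$ be the full subcategory on a set of representatives of the $2^\kappa$-small complexes in $\cC$.

\begin{proposition}\label{prop:C0}
Every complex in $\cC$ is the colimit of a directed system in $\cC_0$.
\end{proposition}

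\begin{proof}
The functor
\[
\Phi(X)=\coprod_{n\in\mathbb Z}\Bigl(\Psi(X^n)\oplus H^n\Hom(E,X)\oplus\coprod_{N\in\cN}\Hom(N,H^nX)\Bigr)
\]
vanishes exactly on $\cC$. Since $E$ is $\kappa$-small, $\Hom(E,-)$ preserves $\kappa^+$-directed unions, and so does $\Phi$. If $X$ is $2^\kappa$-small, Lemma~\ref{lem:hom} gives $|\Hom(E,X^n)|\le(2^\kappa)^\kappa=2^\kappa$ and then $|\Phi(X)|\le2^\kappa$. By Lemma~\ref{lem:count} with $(\theta,\lambda)=(\kappa^+,2^\kappa)$, the members of $\cC$ are cofinal among the $2^\kappa$-small subcomplexes of any $T\in\cC$. So they form a directed family with union $T$.
\end{proof}

\subsection{The bar complex}\label{sub:bar}
Let $D$ be a small category and $T:D\to\Ch(\Inj\cA)$ a functor. For $p\ge0$, put
\[
B_p=\coprod_{x_0\to\cdots\to x_p}T_{x_0},
\]
where the coproduct runs over all strings of $p$ composable morphisms of $D$, identities included. For $p\ge1$ and $0\le i\le p$, the face map $\partial_i:B_p\to B_{p-1}$ omits $x_i$ from the string. On the corresponding summand it acts by $T_{x_0}\to T_{x_1}$ if $i=0$, and by the identity otherwise. Put $\partial=\sum_i(-1)^i\partial_i$, with $\partial=0$ on $B_0$. Then $\partial^2=0$, and $\partial$ commutes with the differentials $d$ of the complexes $B_p$. The \emph{bar complex} of $T$ is the complex of injectives
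\[
\bB(T)^n=\coprod_{p\ge0}B_p^{\,n+p},\qquad\text{with differential }\ \delta=\partial+(-1)^pd\ \text{ on }B_p.
\]

A cocone $(c_x:T_x\to M)_{x\in D}$ defines a chain map $\bB(T)\to M$, its \emph{augmentation}, which is given by the $c_x$ on $B_0$ and is zero on $B_p$ for $p>0$. A functor $u:D'\to D$ acts on strings and so defines a chain map $u_*:\bB(Tu)\to\bB(T)$. The composite of $u_*$ with the augmentation of $(c_x)$ is the augmentation of $(c_{u(x')})$.

\begin{lemma}\label{lem:barC}
If $\cC$ is closed under coproducts and all $T_x$ lie in $\cC$, then $\bB(T)\in\cC$.
\end{lemma}

\begin{proof}
Let $S_m\subseteq\bB(T)$ be the subcomplex formed by $B_0,\dots,B_m$, with $S_{-1}=0$. Since $S_m/S_{m-1}=B_m[m]\in\cC$, the two-out-of-three property gives $S_m\in\cC$ by induction. Apply it once more to the telescope sequence
\[
0\longrightarrow\coprod_{m\ge0}S_m\xrightarrow{\ 1-\mathrm{shift}\ }\coprod_{m\ge0}S_m\longrightarrow\bB(T)\longrightarrow0.\qedhere
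\]
\end{proof}

\begin{lemma}\label{lem:split}
If $D$ is a directed poset, then the augmentation $\varepsilon:\bB(T)\to\varinjlim T$ is a split epimorphism in $\Ch(\cA)$.
\end{lemma}

\begin{proof}
For $y\in D$, let $\bB_y\subseteq\bB(T)$ be the bar complex of the restriction of $T$ to $\{x\mid x\le y\}$. Its augmentation $\varepsilon_y:\bB_y\to T_y$ has a section $\iota_y$, the inclusion of the summand of $B_0$ indexed by $y$. Let $t$ be the operator on $\bB_y$ that appends $y$ to the end of each string. It commutes with $d$, and
\[
\partial t=\iota_y\varepsilon_y-1\ \text{ on }B_0,\qquad
\partial t=t\partial+(-1)^{p+1}\ \text{ on }B_p\quad(p\ge1).
\]
Setting $s=(-1)^{p+1}t$ on $B_p$, we get $\delta s+s\delta=1-\iota_y\varepsilon_y$. Hence the direct summand $K_y=\ker\varepsilon_y$ of $\bB_y$ is a contractible complex of injectives. Equivalently, it is acyclic with injective cycles.

The complex $\bB(T)$ is the directed union of the $\bB_y$. Passing to the colimit over $y$ gives an exact sequence
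\[
0\longrightarrow K\longrightarrow\bB(T)\xrightarrow{\ \varepsilon\ }\varinjlim T\longrightarrow0,\qquad K=\varinjlim K_y.
\]
Directed colimits are exact and preserve injectivity, so $K$ is again acyclic with injective cycles. Thus there are a contraction $h$ of $K$ and a degreewise retraction $r:\bB(T)\to K$. The chain map $\delta hr+hr\delta:\bB(T)\to K$ is the identity on $K$, and the sequence splits.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:B}}{Theorem B}}\label{sub:B}

\begin{proof}
(1) For a directed system $T$ in $\cC$, Lemmas~\ref{lem:barC} and~\ref{lem:split} show that $\varinjlim T$ is a direct summand of $\bB(T)\in\cC$.

(2) The objects of the small category $\cC_0/M$ are the chain maps $C\to M$ with $C\in\cC_0$. They form a cocone on $P_M$, with augmentation $\pi:\bB(P_M)\to M$. By Lemma~\ref{lem:barC}, $\bB(P_M)\in\cC$.

Let $f:X\to M$ be a chain map with $X\in\cC$. By Proposition~\ref{prop:C0}, $X=\varinjlim T$ for a directed system $T:D\to\cC_0$. The composites $T_x\to X\to M$ define a functor $u:D\to\cC_0/M$ with $P_Mu=T$, and the square
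\[
\xymatrix@C=1.6cm@R=.8cm{
\bB(T)\ar[r]^-{u_\ast}\ar[d]_{\varepsilon} & \bB(P_M)\ar[d]^{\pi}\\
X\ar[r]^-{f} & M
}
\]
commutes. Lemma~\ref{lem:split} provides a section $\sigma$ of $\varepsilon$. Then $f=\pi u_*\sigma$ factors through $\pi$.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:A}}{Theorem A}}\label{sub:A}
Now $\cA$ is only assumed to be locally finitely generated.

\begin{proof}
We first show that every condition implies (7).

\smallskip
\noindent$(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(2)$. The first implication is Lemma~\ref{lem:covers}(2), and the others hold by definition.

\smallskip
\noindent$(2)\Rightarrow(6)\Rightarrow(7)$. Let $G_i\in\GI(\cA)$, and let $G\to\coprod_iG_i$ be a precover. Every coproduct inclusion factors through it, so $\coprod_iG_i$ is a summand of $G$. This gives (6), of which (7) is a special case.

\smallskip
\noindent$(5)\Rightarrow(6)$. A coproduct is the directed colimit of its finite subcoproducts.

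\smallskip
\noindent$(8)\Rightarrow(6)$. Let $T=\coprod_iT_i$ with $T_i\in\cC$, and let $S\to T$ be the counit of the adjunction. In $K(\Inj\cA)$, every coproduct inclusion factors through the counit, so $T$ is a retract of $S\in\cC$. The functors $H^n$ and $H^n\Hom(I,-)$, for $I$ injective, therefore vanish on $T$. Hence $\coprod_iZ^0T_i=Z^0T$ is Gorenstein injective.

\smallskip
It remains to deduce (1), (5) and (8) from (7). By Lemma~\ref{lem:noeth} and Proposition~\ref{prop:coproducts}, (7) implies $(*)$. By Theorem~\ref{thm:B} and Lemma~\ref{lem:covers}(1), $\cC$ is then closed under directed colimits and is covering in $\Ch(\cA)$.

\smallskip
\noindent$(*)\Rightarrow(1)$. Let $M\in\cA$, so that $M[1]$ is concentrated in degree $-1$. For $S\in\cC$, the cokernel of $S^{-2}\to S^{-1}$ is $Z^0S$. This gives a bijection, natural in $S$,
\[
\Hom_{\Ch(\cA)}(S,M[1])\cong\Hom(Z^0S,M).
\]
A $\cC$-cover $p:T\to M[1]$ thus corresponds to a $\GI(\cA)$-precover $q:Z^0T\to M$. If $qa=q$, lift $a$ to a chain map $\tilde a:T\to T$ by Lemma~\ref{lem:lift}. Then $p\tilde a=p$, so $\tilde a$ and $a$ are invertible.

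\smallskip
\noindent$(*)\Rightarrow(5)$. It suffices to consider a well-ordered chain $(G_\alpha)_{\alpha<\gamma}$ in $\GI(\cA)$. Choose $T_\alpha\in\cC$ with $Z^0T_\alpha=G_\alpha$. We lift the transition maps by recursion. Suppose that $(T_\alpha)_{\alpha<\beta}$ has been made into a chain lifting $(G_\alpha)_{\alpha<\beta}$, where $0<\beta\le\gamma$. Its colimit $T_{<\beta}$ lies in $\cC$, and $Z^0T_{<\beta}=\varinjlim_{\alpha<\beta}G_\alpha$. If $\beta<\gamma$, Lemma~\ref{lem:lift} lifts the canonical morphism $Z^0T_{<\beta}\to G_\beta$ to a chain map $T_{<\beta}\to T_\beta$, which extends the chain. At $\beta=\gamma$ we obtain $\varinjlim_{\alpha<\gamma}G_\alpha=Z^0T_{<\gamma}\in\GI(\cA)$.

\smallskip
\noindent$(*)\Rightarrow(8)$. We use the argument of the triangulated Wakamatsu lemma \cite[Lemma~2.1]{Jorgensen}. Let $Y$ be a complex of injectives and $p:T\to Y$ a $\cC$-cover. It suffices to show that
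\[
\Hom_{K(\cA)}(S,T)\longrightarrow\Hom_{K(\cA)}(S,Y)
\]
is bijective for all $S\in\cC$. It is surjective because $p$ is a precover. Let $g:S\to T$ be a chain map with $pg$ null-homotopic. A null-homotopy extends $p$ along the inclusion $j:T\to\Cone(g)$. Since $\Cone(g)\in\cC$, this extension has the form $pr$ for a chain map $r:\Cone(g)\to T$. Then $prj=p$, so $rj$ is invertible. As $jg$ is null-homotopic, so is $g=(rj)^{-1}rjg$.
\end{proof}

\end{document}
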